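\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\E{\mathbb{E}}
\def\F{\mathbb{F}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\Ac{\mathcal{A}}\def\Dc{\mathcal{D}}\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}\def\Ic{\mathcal{I}}\def\Sc{\mathcal{S}}
\def\one{\mathbf{1}}

\begin{document}

\title{Optimal Switching under State Constraints:\\ Penalization by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite horizon optimal switching problem in which the controlled diffusion must remain in an arbitrary closed set. We give an elementary proof of Kharroubi's theorem that the penalized unconstrained values decrease to the constrained value and that the latter is attained. By exchanging two strategies on an event, we show that a maximizing sequence with lexicographically largest limiting means is Cauchy in $L^1$. Its limit is an optimal strategy. The proof stays on the original probability space and needs only the standard estimates for Lipschitz stochastic differential equations.
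\end{abstract}

\section{Introduction}

In an optimal switching problem, a controller selects the regime of a diffusion at a sequence of stopping times and pays for each change. When the state is a water level, an inventory or a cash reserve, it must also stay in a prescribed closed set $\Dc$.

State constraints in continuous control were studied by Soner \cite{Son86} and Katsoulakis \cite{Kat94} under conditions on the boundary of $\Dc$. Unconstrained switching is usually solved with Snell envelopes, as in Djehiche, Hamad\`ene and Popier \cite{DHP09}. Switching with an arbitrary closed set $\Dc$ was treated by Kharroubi \cite{Kha16}. His central result, Theorem 4.1, states that the constrained value is the decreasing limit of penalized unconstrained values and that an optimal strategy exists. From it he derives a dynamic programming principle and a viscosity characterization.

The only earlier proof of this theorem that we know is the one in \cite{Kha16}. It takes a limit in law of almost optimal strategies, changes the probability space by Skorokhod's representation, and returns to the original space. This requires results on converging filtrations and on equations driven by varying Brownian motions. The delicate point is that a limit in law of stopping times may be randomized. In fact, the auxiliary proposition used to exclude this in the January 2016 version of \cite{Kha16} is false as stated (see Appendix \ref{app:example}).

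We avoid limits in law altogether. The idea is easiest to see for a single stopping time with reward process $R$. Since
\[
R_{\tau\vee\theta}+R_{\tau\wedge\theta}=R_\tau+R_\theta ,
\]
the maximum of two almost optimal times is almost optimal. If $\tau$ and $\theta$ also have almost the largest mean among such times, then
\[
\E|\tau-\theta|=2\,\E[\tau\vee\theta]-\E[\tau]-\E[\theta]
\]
is small. A maximizing sequence with the largest limiting mean is therefore Cauchy. We apply this argument successively to the first switching time, the first new regime, the second switching time, and so on.

Obtaining $L^1$ convergence from a lexicographically extreme mean is the idea of Olech's lemma on integrals of set-valued maps \cite{Ole66} (see also \cite{AR91}). Pasting two stopping times on an event is a standard device of optimal stopping (see e.g.\ \cite{KQ10}). The closest existence proofs that we know take extreme points in the compact set of randomized stopping times of Baxter and Chacon \cite{BC77}; see Edgar, Millet and Sucheston \cite{EMS82}, and Pennanen and Perkki\"o \cite{PP18}, who trace the approach to Bismut. We use none of these results. What we add is an exchange operation for whole switching strategies, in which the dynamics depend on the earlier decisions, and its application to the penalized problems.

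Section \ref{sec:form} sets up the problem. In Section \ref{sec:pen} we state the theorem and deduce it from two lemmata. The Appendix contains their proofs and the counter-example mentioned above.

\section{Problem formulation}\label{sec:form}

The setting is that of \cite{Kha16}. Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\Gc,\P)$, and let $\F=(\Fc_s)_{s\ge0}$ be its completed right-continuous filtration. The horizon is $T>0$ and the set of regimes is $\Ic=\{1,\dots,m\}$.

\paragraph{Controls.}
For $(t,i)\in[0,T]\times\Ic$, a strategy in $\Ac_{t,i}$ is a sequence $\alpha=(\tau_k,\zeta_k)_{k\ge0}$ with $(\tau_0,\zeta_0)=(t,i)$ such that
\begin{itemize}
\item the $\tau_k$ are nondecreasing stopping times with $\lim_k\tau_k>T$ a.s.,
\item each $\zeta_k$ is $\Ic$-valued and $\Fc_{\tau_k}$-measurable.
\end{itemize}
The regime at time $s\in[t,T]$ is $\alpha_s=\sum_{k\ge0}\zeta_k\one_{[\tau_k,\tau_{k+1})}(s)$.

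\paragraph{Controlled diffusion.}
The coefficients $\mu:\R^d\times\Ic\to\R^d$ and $\sigma:\R^d\times\Ic\to\R^{d\times d}$ satisfy the following assumption.

\medskip
\noindent\textbf{(H1)} $\mu$ and $\sigma$ are Lipschitz in the state variable.
\medskip

\noindent For $x\in\R^d$ and $\alpha\in\Ac_{t,i}$, the equation
\begin{equation}\label{sde}
X_s=x+\int_t^s\mu(X_u,\alpha_u)\,du+\int_t^s\sigma(X_u,\alpha_u)\,dW_u,\qquad s\in[t,T],
\end{equation}
has a unique continuous adapted solution, which we denote by $X^\alpha$. With $\|X\|=\sup_{s\in[t,T]}|X_s|$, we have the classical bound (see \cite[Chapter 2, Section 5]{Kry80})
\begin{equation}\label{mom}
\sup_{\alpha\in\Ac_{t,i}}\E\big[\|X^\alpha\|^r\big]<\infty\qquad\text{for all }r\ge1 .
\end{equation}

\paragraph{Expected payoff.}
The rewards $f,g:\R^d\times\Ic\to\R$ and the cost $c:\R^d\times\Ic\times\Ic\to\R$ satisfy the following assumption.

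\medskip
\noindent\textbf{(H2)} $f$, $g$ and $c$ are locally Lipschitz with polynomial growth in the state variable, and $c\ge\bar c$ for some constant $\bar c>0$.
\medskip

\noindent The payoff of $\alpha$, which lies in $[-\infty,\infty)$, is
\[
J(t,x,\alpha)=\E\Big[g(X^\alpha_T,\alpha_T)+\int_t^Tf(X^\alpha_s,\alpha_s)\,ds-\sum_{k\ge1}c(X^\alpha_{\tau_k},\zeta_{k-1},\zeta_k)\one_{\tau_k\le T}\Big].
\]

\paragraph{State constraint and value function.}
Let $\Dc\subset\R^d$ be nonempty and closed. For $x\in\Dc$, let $\Ac^{\Dc}_{t,x,i}$ be the set of $\alpha\in\Ac_{t,i}$ such that, almost surely, $X^\alpha_s\in\Dc$ for all $s\in[t,T]$. With $\sup\emptyset=-\infty$, the constrained value is
\[
v(t,x,i)=\sup_{\alpha\in\Ac^{\Dc}_{t,x,i}}J(t,x,\alpha).
\]

\section{The penalized problem}\label{sec:pen}

\subsection{Approximation by unconstrained problems}

For $n\ge1$, set
\[
\Theta_n(x)=\big(n\operatorname{dist}(x,\Dc)\big)\wedge1,\qquad f_n=f-n\Theta_n,\qquad g_n=g-n\Theta_n .
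\]
Since $\Theta_n$ is bounded and Lipschitz, $f_n$ and $g_n$ are locally Lipschitz with polynomial growth. Define $J_n$ as $J$ with $(f_n,g_n)$ in place of $(f,g)$, and let
\[
v_n(t,x,i)=\sup_{\alpha\in\Ac_{t,i}}J_n(t,x,\alpha).
\]

\subsection{Convergence and existence of an optimal strategy}

\begin{Theorem}\label{main}
Assume \textbf{(H1)} and \textbf{(H2)}, and let $(t,x,i)\in[0,T]\times\Dc\times\Ic$. Then
\[
v_n(t,x,i)\downarrow v(t,x,i)\qquad\text{as }n\uparrow\infty .
\]
Moreover, if $\Ac^{\Dc}_{t,x,i}$ is nonempty, it contains a strategy $\alpha^*$ with $J(t,x,\alpha^*)=v(t,x,i)$.
\end{Theorem}

This is Theorem 4.1 of \cite{Kha16}, where the necessary proviso $\Ac^{\Dc}_{t,x,i}\neq\emptyset$ is left tacit. From now on $(t,x,i)$ is fixed and omitted from the notation.

Replacing $(\tau_k,\zeta_k)$ by $(T+1,i)$ on $\{\tau_k>T\}$ changes neither the state nor the payoffs. As in \cite{Kha16}, we may thus work in the set $\Sc$ of strategies of $\Ac_{t,i}$ whose times take values in $[t,T]\cup\{T+1\}$. We list the \emph{coordinates} of $\alpha\in\Sc$ as
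\[
\big(\xi_1(\alpha),\xi_2(\alpha),\xi_3(\alpha),\xi_4(\alpha),\dots\big)=(\tau_1,\zeta_1,\tau_2,\zeta_2,\dots).
\]
They take values in $[0,M]$, where $M=(T+1)\vee m$. For two sequences in $\Sc$, we write $(\alpha^\ell)\sim(\beta^\ell)$ if
\[
\E\big|\xi_p(\alpha^\ell)-\xi_p(\beta^\ell)\big|\xrightarrow[\ell\to\infty]{}0\qquad\text{for every }p\ge1 .
\]
It is convenient to charge only the first $n$ switches in the $n$-th problem. We set
\[
G_n(\alpha)=g_n(X^\alpha_T,\alpha_T)+\int_t^Tf_n(X^\alpha_s,\alpha_s)\,ds-\sum_{k=1}^nc(X^\alpha_{\tau_k},\zeta_{k-1},\zeta_k)\one_{\tau_k\le T},
\]
and $\hat J_n(\alpha)=\E[G_n(\alpha)]$, $\hat v_n=\sup_{\Sc}\hat J_n$. By \eqref{mom}, the family $(G_n(\alpha))_{\alpha\in\Sc}$ is bounded in $L^2$ for each $n$.

The following two lemmata are proved in Appendix \ref{app:lemmata}. The first is a routine continuity property.

\begin{Lemma}[Stability]\label{stab}
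Let $(\alpha^\ell)\sim(\beta^\ell)$, and suppose that the times $\tau^\ell_k$ of $\alpha^\ell$ satisfy $\lim_k\limsup_\ell\P(\tau^\ell_k\le T)=0$. Then $\hat J_n(\alpha^\ell)-\hat J_n(\beta^\ell)\to0$ as $\ell\to\infty$, for every $n$.
\end{Lemma}

The second replaces the identity $R_{\tau\vee\theta}+R_{\tau\wedge\theta}=R_\tau+R_\theta$.

\begin{Lemma}[Exchange]\label{exch}
Let $\alpha,\beta\in\Sc$, $p\ge1$ and $\Delta=\sum_{j<p}|\xi_j(\alpha)-\xi_j(\beta)|$. There exist $\tilde\alpha,\tilde\beta,\gamma,\gamma'\in\Sc$ such that
\begin{itemize}
\item[(i)] $|\xi_j(\tilde\alpha)-\xi_j(\alpha)|\le\Delta$ and $|\xi_j(\tilde\beta)-\xi_j(\beta)|\le\Delta$ for all $j\ge1$,
\item[(ii)] $\xi_j(\gamma)=\xi_j(\tilde\alpha)=\xi_j(\tilde\beta)$ for $j<p$, and $\xi_p(\gamma)=\xi_p(\tilde\alpha)\vee\xi_p(\tilde\beta)$,
\item[(iii)] $\hat J_n(\gamma)+\hat J_n(\gamma')=\hat J_n(\tilde\alpha)+\hat J_n(\tilde\beta)$ for all $n$.
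\end{itemize}
\end{Lemma}

\noindent\textbf{Proof of Theorem \ref{main}.}

\medskip
\noindent\textbf{Step 1.} \textit{Reduction.}

\noindent The penalty $n\Theta_n$ is nondecreasing in $n$, vanishes on $\Dc$ and tends to $+\infty$ outside $\Dc$. As $c>0$, it follows that $v_n$, $G_n$ and $\hat v_n$ are nonincreasing in $n$, and that $v\le v_n\le\hat v_n$. Let $\bar v=\lim_n\hat v_n$. If $\bar v=-\infty$, then $\lim_nv_n=v=-\infty$ and every element of $\Ac^{\Dc}$ is optimal. So we assume $\bar v>-\infty$.

A continuous path that starts in the closed set $\Dc$ and leaves it spends a positive time outside it. By monotone convergence, for $\alpha\in\Sc$,
\[
\hat J_n(\alpha)\downarrow J(\alpha)\ \text{ if }\alpha\in\Ac^{\Dc},\qquad \hat J_n(\alpha)\downarrow-\infty\ \text{ otherwise}.
\]
It is therefore enough to find $\alpha^*\in\Sc$ such that
\begin{equation}\label{goal}
\hat J_n(\alpha^*)\ge\bar v\qquad\text{for all }n .
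\end{equation}
Indeed, we then have $\alpha^*\in\Ac^{\Dc}$ and $v\ge J(\alpha^*)\ge\bar v\ge\lim_nv_n\ge v$.

\medskip
\noindent\textbf{Step 2.} \textit{Choice of a maximizing sequence.}

\noindent Call a sequence $(\alpha^\ell)$ in $\Sc$ \emph{maximizing} if $\liminf_\ell\hat J_n(\alpha^\ell)\ge\bar v$ for every $n$. By \eqref{mom} and \textbf{(H2)}, there is a constant $C_0$ such that $\hat J_k(\alpha)\le C_0-k\bar c\,\P(\tau_k\le T)$ for all $k\ge1$ and $\alpha\in\Sc$. Hence every maximizing sequence satisfies
\begin{equation}\label{tail}
\limsup_{\ell\to\infty}\P(\tau^\ell_k\le T)\le\frac{C_0-\bar v}{k\bar c},\qquad k\ge1 .
\end{equation}
Lemma \ref{stab} then gives
\begin{equation}\label{equiv}
(\alpha^\ell)\text{ maximizing and }(\beta^\ell)\sim(\alpha^\ell)\quad\Longrightarrow\quad(\beta^\ell)\text{ maximizing}.
\end{equation}

Let $\bar\xi(\alpha)=(\E[\xi_p(\alpha)])_{p\ge1}$, a point of the compact metrizable space $[0,M]^{\N}$. The sets
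\[
K_n=\text{closure of }\big\{\bar\xi(\alpha):\alpha\in\Sc,\ \hat J_n(\alpha)\ge\bar v-\tfrac1n\big\}
\]
are nonempty, compact and decreasing. So $K=\bigcap_nK_n$ is nonempty and compact. Maximize the first coordinate over $K$, then the second over the maximizers of the first, and so on. This produces nested nonempty compact sets, and a point $a$ of their intersection satisfies
\begin{equation}\label{lex}
b\in K\text{ and }b_j=a_j\text{ for all }j<p\quad\Longrightarrow\quad b_p\le a_p .
\end{equation}
Call a maximizing sequence \emph{extremal} if $\bar\xi(\alpha^\ell)\to a$. Such a sequence exists. Since $a\in K_\ell$, we can choose $\alpha^\ell$ with $\hat J_\ell(\alpha^\ell)\ge\bar v-1/\ell$ and $\bar\xi(\alpha^\ell)$ within distance $1/\ell$ of $a$, and we have $\hat J_n\ge\hat J_\ell$ for $\ell\ge n$.

\medskip
\noindent\textbf{Step 3.} \textit{Any two extremal sequences satisfy $(\alpha^\ell)\sim(\beta^\ell)$.}

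\noindent We argue by induction on the coordinate. Let $p\ge1$ and suppose that $\E|\xi_j(\alpha^\ell)-\xi_j(\beta^\ell)|\to0$ for all $j<p$. Apply Lemma \ref{exch} to $\alpha^\ell$ and $\beta^\ell$. By (i), $(\tilde\alpha^\ell)\sim(\alpha^\ell)$ and $(\tilde\beta^\ell)\sim(\beta^\ell)$, so both new sequences are extremal by \eqref{equiv}. By (iii), for $N\ge n$,
\[
\liminf_\ell\hat J_n(\gamma^\ell)\ \ge\ \liminf_\ell\big(\hat J_N(\tilde\alpha^\ell)+\hat J_N(\tilde\beta^\ell)-\hat v_N\big)\ \ge\ 2\bar v-\hat v_N .
\]
Letting $N\to\infty$ shows that $(\gamma^\ell)$ is maximizing. Thus every cluster point $b$ of $(\bar\xi(\gamma^\ell))$ belongs to $K$, and $b_j=a_j$ for $j<p$ by (ii). Compactness and \eqref{lex} give $\limsup_\ell\E[\xi_p(\gamma^\ell)]\le a_p$. By (ii) again,
\[
\limsup_\ell\E\big|\xi_p(\tilde\alpha^\ell)-\xi_p(\tilde\beta^\ell)\big|
=\limsup_\ell\E\big[2\xi_p(\gamma^\ell)-\xi_p(\tilde\alpha^\ell)-\xi_p(\tilde\beta^\ell)\big]\le0 .
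\]
Hence $\E|\xi_p(\alpha^\ell)-\xi_p(\beta^\ell)|\to0$, which completes the induction.

\medskip
\noindent\textbf{Step 4.} \textit{Passage to the limit.}

\noindent Take an extremal sequence $(\alpha^\ell)$. Step 3 applies to any two of its subsequences, so each coordinate is Cauchy in $L^1$. After a diagonal extraction, $(\tau^\ell_k,\zeta^\ell_k)\to(\tau^*_k,\zeta^*_k)$ in $L^1$ and a.s., for every $k$.

We check that $\alpha^*=(\tau^*_k,\zeta^*_k)_{k\ge0}$ belongs to $\Sc$. The $\tau^*_k$ are nondecreasing with values in $[t,T]\cup\{T+1\}$, and the $\zeta^*_k$ take values in $\Ic$. For $s>0$ and $e\in\Ic$ we have, up to a null set,
\[
\{\tau^*_k<s,\ \zeta^*_k=e\}=\bigcup_{u\in\Q,\ u<s}\liminf_\ell\,\{\tau^\ell_k\le u,\ \zeta^\ell_k=e\}\ \in\ \Fc_s .
\]
As $\F$ is complete and right-continuous, $\tau^*_k$ is a stopping time and $\zeta^*_k$ is $\Fc_{\tau^*_k}$-measurable. Since $T+1$ is an isolated value, $\P(\tau^*_k\le T)=\lim_\ell\P(\tau^\ell_k\le T)$, and this tends to $0$ as $k\to\infty$ by \eqref{tail}. So $\lim_k\tau^*_k>T$ a.s., and $\alpha^*\in\Sc$.

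By \eqref{equiv}, the constant sequence $(\alpha^*)$ is maximizing. This is \eqref{goal}. \hfill$\Box$

\begin{Remark}
The proof uses neither the Markov property nor the fact that $W$ generates $\F$. It holds for any complete right-continuous filtration for which $W$ is a Brownian motion.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Proofs of Lemmata \ref{stab} and \ref{exch}}\label{app:lemmata}

\noindent\textbf{Proof of Lemma \ref{stab}.}
We drop the index $\ell$, and limits are taken as $\ell\to\infty$. Write $\alpha=(\tau_k,\zeta_k)_k$, $\beta=(\theta_k,\eta_k)_k$, $X=X^\alpha$, $Y=X^\beta$ and $\Lambda=\int_t^T\one_{\alpha_s\ne\beta_s}\,ds$. For fixed $k$, the event
\[
E_k=\big\{\zeta_j=\eta_j\ \text{ and }\ \one_{\tau_j\le T}=\one_{\theta_j\le T}\ \text{ for all }j\le k\big\}
\]
has probability tending to $1$, because its complement forces one of the first $2k$ coordinates to differ by at least $1$. On $E_k\cap\{\tau_k>T\}$, the regimes at a time $s\le T$ can differ only if $s\in[\tau_j\wedge\theta_j,\tau_j\vee\theta_j)$ for some $j\le k$. On this event we thus have $\alpha_T=\beta_T$ and $\Lambda\le\sum_{j\le k}|\tau_j-\theta_j|$. Letting $\ell\to\infty$ and then $k\to\infty$, we get
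\[
\P(\alpha_T\ne\beta_T)\to0\qquad\text{and}\qquad\Lambda\to0\ \text{ in probability}.
\]

Below, $C$ does not depend on $\ell$. By \textbf{(H1)},
\[
|\mu(X_s,\alpha_s)-\mu(Y_s,\beta_s)|\le C|X_s-Y_s|+C(1+\|X\|)\one_{\alpha_s\ne\beta_s},
\]
and likewise for $\sigma$. Doob's inequality, It\^o's isometry and Gronwall's lemma give the first estimate below, and It\^o's isometry gives the second:
\begin{align*}
\E\big[\|X-Y\|^2\big]&\le C\,\E\big[(1+\|X\|^2)\,\Lambda\big],\\
\E\big[|X_{\tau_j\wedge T}-X_{\theta_j\wedge T}|^2\big]&\le C\,\E\big[(1+\|X\|^2)\,|\tau_j-\theta_j|\big].
\end{align*}
Both right-hand sides tend to $0$ by the Cauchy--Schwarz inequality and \eqref{mom}, since $\Lambda$ and $|\tau_j-\theta_j|$ are bounded and tend to $0$ in probability.

On $E_n\cap\{\alpha_T=\beta_T\}\cap\{\|X\|\vee\|Y\|\le R\}$, the local Lipschitz property of $f_n$, $g_n$ and $c$ gives
\[
|G_n(\alpha)-G_n(\beta)|\le C_{n,R}\Big(\|X-Y\|+\Lambda+\sum_{j=1}^n|X_{\tau_j\wedge T}-X_{\theta_j\wedge T}|\Big).
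\]
By \eqref{mom}, $\P(\|X\|\vee\|Y\|>R)\to0$ as $R\to\infty$, uniformly in $\ell$. So $G_n(\alpha)-G_n(\beta)\to0$ in probability. This difference is bounded in $L^2$, hence its expectation tends to $0$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{exch}.}
Write $\alpha=(\tau_k,\zeta_k)_k$ and $\beta=(\theta_k,\eta_k)_k$. We first delay the two strategies so that their first $p-1$ coordinates agree, and then exchange them.

\medskip
\noindent\textbf{Step 1.} \textit{Delay.}
Let $r=\lfloor p/2\rfloor$ be the number of times among the first $p-1$ coordinates. Define $\tilde\alpha=(\tilde\tau_k,\tilde\zeta_k)_k$ by
\[
\tilde\tau_k=\tau_k\vee\theta_{k\wedge r},\qquad
\tilde\zeta_k=\begin{cases}\zeta_k\vee\eta_k&\text{if }2k<p,\\ \zeta_k&\text{otherwise},\end{cases}
\]
and define $\tilde\beta=(\tilde\theta_k,\tilde\eta_k)_k$ symmetrically. The $\tilde\tau_k$ are nondecreasing stopping times with $\tilde\tau_k\ge\tau_k$, and $\tilde\tau_k=\tau_k\vee\theta_k$ when $2k\le p$. So $\tilde\zeta_k$ is $\Fc_{\tilde\tau_k}$-measurable and $\tilde\alpha\in\Sc$. Likewise $\tilde\beta\in\Sc$.

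For $j<p$, both $\xi_j(\tilde\alpha)$ and $\xi_j(\tilde\beta)$ equal $\xi_j(\alpha)\vee\xi_j(\beta)$. Property (i) follows from
\[
0\le\tilde\tau_k-\tau_k\le|\theta_{k\wedge r}-\tau_{k\wedge r}|\le\Delta,\qquad 0\le\tilde\zeta_k-\zeta_k\le\Delta ,
\]
and the symmetric bounds for $\tilde\beta$.

\medskip
\noindent\textbf{Step 2.} \textit{Exchange.}
Let $h=\lceil p/2\rceil$, $\rho=\tilde\tau_h\wedge\tilde\theta_h$ and $A=\{\xi_p(\tilde\alpha)\ge\xi_p(\tilde\beta)\}$. Then $A\in\Fc_\rho$. Indeed, if $p$ is odd, $A=\{\tilde\tau_h\ge\tilde\theta_h\}$. If $p$ is even, $A=\{\tilde\zeta_h\ge\tilde\eta_h\}$ and $\tilde\tau_h=\tilde\theta_h=\rho$. Set
\[
(\gamma,\gamma')=(\tilde\alpha,\tilde\beta)\ \text{ on }A,\qquad(\gamma,\gamma')=(\tilde\beta,\tilde\alpha)\ \text{ on }A^c .
\]
For $k<h$, the $k$-th switches of $\tilde\alpha$ and $\tilde\beta$ coincide. For $k\ge h$, both occur at or after $\rho$, so $A\in\Fc_{\tilde\tau_k}\cap\Fc_{\tilde\theta_k}$. Hence $\gamma,\gamma'\in\Sc$, and (ii) holds.

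Since $\tilde\alpha_s=\tilde\beta_s$ for $s<\rho$, pathwise uniqueness gives $X^{\tilde\alpha}=X^{\tilde\beta}$ on $[t,\rho\wedge T]$. The continuous process $\one_AX^{\tilde\alpha}+\one_{A^c}X^{\tilde\beta}$ is therefore adapted. It solves \eqref{sde} with control $\gamma$, because the $\Fc_\rho$-measurable factors $\one_A$ and $\one_{A^c}$ can be moved inside the stochastic integrals after time $\rho$. So it equals $X^\gamma$, and
\[
G_n(\gamma)=\one_AG_n(\tilde\alpha)+\one_{A^c}G_n(\tilde\beta).
\]
The same holds for $\gamma'$ with $A$ and $A^c$ interchanged. Adding the two identities and taking expectations gives (iii). \hfill$\Box$

\subsection{A counter-example on limits of stopping times}\label{app:example}

This subsection is not used above. The third proposition of Appendix A.1 in \cite{Kha16} asserts the following. Suppose that Brownian motions $B^n$ converge uniformly a.s.\ to a Brownian motion $B$, and that uniformly bounded stopping times $\tau^n$ of $B^n$ converge a.s.\ to $\tau$. Then $\tau$ is a stopping time of $B$.

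Let $B$ be a real Brownian motion and $\varepsilon$ an independent fair sign. For $n\ge1$, set
\[
\varepsilon_n=\varepsilon\operatorname{sgn}(B_{1/n}),\qquad B^n_s=\varepsilon_nB_{s\wedge\frac1n}+B_s-B_{s\wedge\frac1n}.
\]
Each $\varepsilon_n$ is a fair sign independent of $B$, so $B^n$ is a Brownian motion. Moreover $\sup_s|B^n_s-B_s|\le2\sup_{s\le1/n}|B_s|\to0$. Since $\operatorname{sgn}(B^n_{1/n})=\varepsilon$, the time $\tau^n=2+\varepsilon$ is a stopping time of $B^n$ for every $n$. Its limit $2+\varepsilon$ is nonconstant and independent of $B$, so it is not a stopping time of $B$. Step 3 of the proof of Theorem \ref{main} rules out this behavior for extremal sequences.

\begin{thebibliography}{99}
\small

\bibitem{AR91} Z. Artstein and T. Rze\.zuchowski, A note on Olech's lemma, \emph{Studia Math.} 98 (1991), 91--94.

\bibitem{BC77} J. R. Baxter and R. V. Chacon, Compactness of stopping times, \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977), 169--181.

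\bibitem{DHP09} B. Djehiche, S. Hamad\`ene and A. Popier, A finite horizon optimal multiple switching problem, \emph{SIAM J. Control Optim.} 48 (2009); arXiv:0707.2663.

\bibitem{EMS82} G. A. Edgar, A. Millet and L. Sucheston, On compactness and optimality of stopping times, in \emph{Martingale Theory in Harmonic Analysis and Banach Spaces (Cleveland, 1981)}, Lecture Notes in Math., Springer, 1982.

\bibitem{Kat94} M. A. Katsoulakis, Viscosity solutions of second order fully nonlinear elliptic equations with state constraints, \emph{Indiana Univ. Math. J.} 43 (1994).

\bibitem{Kha16} I. Kharroubi, Optimal switching in finite horizon under state constraints, \emph{SIAM J. Control Optim.} 54 (2016); arXiv:1405.3538. All our references are to the preprint version dated January 2016.

\bibitem{KQ10} M. Kobylanski and M.-C. Quenez, Optimal stopping in a general framework, arXiv:1009.3862.

\bibitem{Kry80} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

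\bibitem{Ole66} C. Olech, Extremal solutions of a control system, \emph{J. Differential Equations} 2 (1966), 74--101.

\bibitem{PP18} T. Pennanen and A.-P. Perkki\"o, Optimal stopping without Snell envelopes, arXiv:1812.04112.

\bibitem{Son86} H. M. Soner, Optimal control with state-space constraint I, \emph{SIAM J. Control Optim.} 24 (1986), 552--561.

\end{thebibliography}

\end{document}
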